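\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title[Higher-order estimates by an energy method]{A Short Proof of the Higher-Order Estimates for the K\"ahler-Ricci Flow with Biholomorphic Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Fong and Lee on the K\"ahler-Ricci flow on compact K\"ahler manifolds with semi-ample canonical line bundle: where the Iitaka fibration is locally a product, all derivatives of the evolving metric are bounded with respect to the collapsing product metric. One integration by parts shows that the K\"ahler potential agrees with its fiber average to infinite order in the size of the fibers. The theorem then follows from the classical Evans-Krylov estimate on the base. No blow-up argument, Liouville theorem or Schauder estimate on cylinders is needed.
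\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega_0)$ be a compact K\"ahler manifold whose canonical line bundle is semi-ample. The subject of this article is the normalized K\"ahler-Ricci flow
\begin{equation}\label{NKRF}
\partial_t\omega(t)=-\Ric(\omega(t))-\omega(t),\qquad \omega(0)=\omega_0,
\end{equation}
which exists for all $t\geq0$ by \cite{TZ06}. We write $g(t)$ for the metric of $\omega(t)$. Let $f:X\to\Sigma$ be the Iitaka fibration, and let $S\subset\Sigma$ consist of the singular points of $\Sigma$ and the critical values of $f$. The fibers over $\Sigma\setminus S$, called regular, are connected Calabi-Yau manifolds. We put $m=\dim\Sigma$ and $N=\dim X=m+n$, and we assume $m,n>0$.

Song-Tian \cite{ST07,ST12} showed that $\omega(t)$ converges weakly to $f^*\omega_\infty$, where $\omega_\infty$ is a generalized K\"ahler-Einstein metric on the base, and conjectured that the convergence is locally smooth over $\Sigma\setminus S$. Fong-Zhang \cite{FZ15} determined the rate at which the fibers collapse, and Tosatti-Weinkove-Yang \cite{TWY} proved convergence in $C^0_{\rm loc}$. Smooth convergence was obtained for torus fibers in \cite{Gill,FZ15,HT15}. For fibers which need not be flat, it was first obtained in the following theorem.

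\begin{thm}[Fong-Lee \cite{FL}]\label{thm:Main}
Let $B\Subset\Sigma\setminus S$ be a coordinate domain over which $f$ is a holomorphic product, $f^{-1}(B)=B\times Y$. Let $g_Y$ be the Ricci-flat K\"ahler metric on $Y$ in the class of $\omega_0|_Y$, and put $g_P(t)=g_{\C^m}+e^{-t}g_Y$. Then for every $\Omega\Subset B$ and $k\in\mathbb N$ there is a constant $C_{k,\Omega}$ with
\begin{equation}\label{main-est}
\sup_{\Omega\times Y\times[0,\infty)}\big|\nabla^{k,g_P(t)}g(t)\big|_{g_P(t)}\leq C_{k,\Omega}.
\end{equation}
If all regular fibers are biholomorphic to each other, then $\omega(t)\to f^*\omega_\infty$ in $C^\infty_{\rm loc}(f^{-1}(\Sigma\setminus S))$ as $t\to\infty$.
\end{thm}

This choice of $g_Y$ is the one made in \cite[Section 4]{FL}. It accounts for every choice for which \eqref{main-est} is true, see Remark \ref{rem:gY}. Since $g_P(t)$ is Ricci-flat and uniformly equivalent to $g(t)$, the cases $k\leq2$ give a uniform bound for the Ricci curvature on $\Omega\times Y$.

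The proof in \cite{FL} is modeled on the work of Hein-Tosatti \cite{HT20} on collapsing Calabi-Yau metrics. A first blow-up argument, with three cases, gives parabolic Schauder estimates on $\C^m\times Y$. A second one, again with three cases, gives \eqref{main-est} by induction on $k$. It relies on the Liouville theorem of \cite{Hein19,LLZ}, the scalar curvature bound of \cite{ST16} and the $C^0$ convergence of \cite{TWY}. The blow-up method was extended to arbitrary regular fibers by Chu-Lee \cite{CL} and by Hein-Lee-Tosatti \cite{HLT}, who settled the conjecture on smooth convergence. Very recently, Jian-Shi \cite{JS} gave a more direct treatment of the analogous problem for cscK metrics. They start from $C^0$ convergence of the metrics, deduce a uniform weighted $W^{2,p}$ estimate, and apply it to successive derivatives of the equations. They point out that many of their arguments also apply to the flow.

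Our purpose is to prove Theorem \ref{thm:Main} with much less. We obtain \eqref{main-est} from the uniform equivalence of $g(t)$ and $g_P(t)$, which is also the starting point of \cite{FL,HLT}, and the Evans-Krylov estimate on a Euclidean ball. We use neither the $C^0$ convergence nor the upper bound for the scalar curvature. There is no linear regularity theory on collapsing spaces and no induction on $k$. The proof also gives more: up to an error which is $O(e^{-pt})$ for every $p$, the flow is parallel along the fibers, see \eqref{expansion}. On the other hand, it uses the product structure in an essential way, unlike \cite{CL,HLT,JS}.

The Liouville property now becomes a consequence of the estimates. The next statement answers the question in \cite[Remark 2.1]{FL}, up to an unavoidable linear change of coordinates on $\C^m$.

\begin{cor}\label{cor:Liouville}
Let $(Y,\omega_Y)$ be a compact connected Ricci-flat K\"ahler manifold and $\omega_P=\omega_{\C^m}+\omega_Y$. Suppose that $\omega(t)=\omega_P+\ddb\varphi(t)$ solves $\partial_t\omega=-\Ric(\omega)$ on $\C^m\times Y\times(-\infty,0]$ and that $A^{-1}\omega_P\leq\omega(t)\leq A\omega_P$ for a constant $A$. Then $\omega(t)\equiv\beta+\omega_Y$ for a fixed K\"ahler form $\beta$ on $\C^m$ with constant coefficients.
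\end{cor}

The idea of the proof is as follows. Write the potential as its fiber average plus a remainder $w$. The Monge-Amp\`ere density of the average is constant on each fiber, so it disappears when the equation is integrated against $w$. What remains is an energy inequality for $w$ alone, in which the first eigenvalue of the small fibers acts as a large damping term. The nonlinearity in the time derivative is absorbed into a weight, and the growth of this weight is controlled by the elementary \emph{lower} bound for the scalar curvature. Hence $w$ is smaller than any power of the size of the fibers, and by interpolation with crude bounds so are its derivatives. This is the content of Section \ref{sect:Energy}. The average then solves a uniformly parabolic Monge-Amp\`ere equation on the base with a negligible error term, and Theorem \ref{thm:Main} follows in Section \ref{sect:Local}.

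Several ingredients have appeared before. Subtracting the fiber average is standard in this subject, see \cite{ST07,To10,HT20,JS}. Rapid decay of the remainder was predicted for the linear model in the introduction of \cite{HT20}. A weighted energy is combined with the Poincar\'e inequality on the fibers in \cite[Claim 3.2]{FL}, for the linear heat equation on a blow-up limit, and related arguments occur in \cite{HLT}. The integration by parts is the one in Calabi's uniqueness proof, and energy estimates of this kind give decay along cylindrical ends in \cite{HHN}. What we add is that such an estimate can be applied directly to the nonlinear collapsing flow, with no smallness assumption, and that it suffices for the whole theorem.

\section{Preliminary}

We write $\omega=\ii g_{j\bar k}dz^j\wedge d\bar z^k$, $\Ric(\omega)=-\ddb\log\det(g_{j\bar k})$ and $R=\tr_\omega\Ric(\omega)$. A dot denotes a time derivative, and $B_r$ is the Euclidean ball of radius $r$ about the origin.

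We begin with the two facts about \eqref{NKRF} which we take from the literature. The second serves only to identify the limit.

\begin{thm}\label{thm:known}
Let $\omega(t)$ be the solution of \eqref{NKRF}.
\begin{enumerate}
\item[(i)] \textup{(\cite{FZ15}, see also \cite[Section 5]{To18})} In the setting of Theorem \ref{thm:Main}, for each $\Omega\Subset B$ there is $C$ such that $C^{-1}g_P(t)\leq g(t)\leq Cg_P(t)$ on $\Omega\times Y\times[0,\infty)$.
\item[(ii)] \textup{(\cite{ST12})} As $t\to\infty$, $\omega(t)\to f^*\omega_\infty$ in the sense of currents.
\end{enumerate}
\end{thm}

Along \eqref{NKRF} we have $(\partial_t-\Delta)R=|\Ric|^2+R\geq R^2/N+R$. The maximum principle therefore gives
\begin{equation}\label{R-lower}
R\geq\min\big\{-N,\ \min_XR(\omega_0)\big\}\quad\text{on }X\times[0,\infty).
\end{equation}

Next we recall the classical interior estimate of Evans-Krylov type.

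\begin{thm}\label{thm:EK}
Let $\psi$ and $F$ be smooth real functions on $B_r\times[-r^2,0]$, where $B_r\subset\C^d$, such that
\[
\dot\psi=\log\det(\psi_{j\bar k})+F,\qquad A^{-1}I\leq(\psi_{j\bar k})\leq AI.
\]
Then each space-time derivative of $\psi_{j\bar k}$ at $(0,0)$ is bounded in terms of its order, $d$, $r$, $A$, and bounds for $F$ and finitely many of its derivatives.
\end{thm}

This is \cite[Theorem 4.1.4]{BG}, where bounds of lower order on $\psi$ are also assumed. These are a matter of normalization. The equation bounds $\dot\psi$. After subtracting a pluriharmonic function independent of $t$, the function $\psi(\cdot,-r^2)$ is bounded on $B_{r/2}$ in terms of $d,r,A$. This is the usual $\partial\bar\partial$-lemma with estimates on a ball, see \cite[Proposition 3.2]{Hein19} with $Y$ a point. Then $\psi$ and $\Delta\psi$ are bounded on $B_{r/2}\times[-r^2,0]$, and so $\nabla\psi$ is bounded on $B_{r/4}\times[-r^2,0]$.

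Finally, we choose a reference form. Let $(Y^n,\omega_Y)$ be a compact connected Ricci-flat K\"ahler manifold. For $0<\e\leq1$ put
\[
\omega_\e=\omega_{\C^m}+\e\omega_Y .
\]
The Levi-Civita connection $\nabla$ of $\omega_\e$ and the product volume form $d\mu=\e^{-n}\omega_\e^N$ do not depend on $\e$. Forms on either factor are identified with their pullbacks. The following lemma is a variant of \cite[Proposition 3.1]{Hein19}. When $b_1(Y)=0$, it simply produces $\eta=\omega_Y$.

\begin{lma}\label{lma:eta}
Let $\omega_0$ be a closed real $(1,1)$-form on $B_2\times Y$ whose restriction to each fiber is cohomologous to $\omega_Y$. Then there is a smooth real function $\rho$ such that $\eta=\omega_0-\ddb\rho$ has the following properties:
\begin{enumerate}
\item[(i)] $\eta$ restricts to $\omega_Y$ on each fiber;
\item[(ii)] $|\nabla^k(\e\eta-\e\omega_Y)|_{\omega_\e}\leq C_k\sqrt\e$ on $B_1\times Y$ for all $k\geq0$ and $0<\e\leq1$;
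\item[(iii)] $(\beta+\e\eta)^N=\det(\beta_{a\bar b})\,\omega_\e^N$ for every real form $\beta=\ii\beta_{a\bar b}dz^a\wedge d\bar z^b$ on the base.
\end{enumerate}
\end{lma}

\begin{proof}
The $\partial\bar\partial$-lemma on each fiber gives a unique $\rho$ with fiber average zero for which (i) holds. It is smooth on $B_2\times Y$, since it is obtained by applying the Green operator of $Y$ to a smooth function. Use indices $a,b$ on the base and $\mu,\nu$ on $Y$. Since $\eta$ is closed and $\eta_{\mu\bar\nu}$ does not depend on $z$,
\[
\partial_{\bar\nu}\eta_{\mu\bar b}=\partial_{\bar b}\eta_{\mu\bar\nu}=0,\qquad
\partial_\mu\partial_{\bar\nu}\eta_{a\bar b}=\partial_a\partial_{\bar b}\eta_{\mu\bar\nu}=0 .
\]
Thus on each fiber $\eta_{a\bar b}$ is constant, and $\eta_{\mu\bar b}dy^\mu$ is a holomorphic $1$-form. By Bochner's formula, holomorphic $1$-forms on $Y$ are parallel. Take a unitary basis $\theta_1,\dots,\theta_q$ of them, and complete it locally to a unitary coframe $\theta_1,\dots,\theta_n$ of $Y$. Completing the square gives
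\[
\eta=\ii\sum_{l=1}^n(\theta_l+\alpha_l)\wedge\overline{(\theta_l+\alpha_l)}+\gamma ,
\]
where the $\alpha_l$ are $(1,0)$-forms on $B_2$, equal to zero for $l>q$, and $\gamma$ is a real $(1,1)$-form on $B_2$.

The fiber integral of the closed form $\eta^{n+1}$ is $(n+1)(\int_Y\omega_Y^n)\gamma$. Hence $\gamma$ is closed and has a potential on $B_2$. After adding this potential to $\rho$ we have $\gamma=0$, so $\eta^{n+1}=0$. Therefore $(\beta+\e\eta)^N=\binom Nm\e^n\beta^m\wedge\omega_Y^n$, which is (iii).

Lastly, $\eta-\omega_Y$ is a finite sum of products of a fixed form on $B_2$ with a parallel form on $Y$ of degree $0$ or $1$. The latter has $\omega_\e$-norm at most $C\e^{-1/2}$, and (ii) follows.
\end{proof}

\section{Energy estimates on cylinders}\label{sect:Energy}

In this section we show that the potential is very close to its fiber average. It is convenient to freeze the size $\e$ of the fibers and to use the unnormalized flow on a unit time interval. Fix $A>1$ and a closed real $(1,1)$-form $\eta$ on $B_2\times Y$ with properties (i)--(iii) of Lemma \ref{lma:eta}. We consider smooth K\"ahler metrics $\omega=\omega(t)$ on $B_1\times Y$, $0\leq t\leq1$, such that
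\begin{equation}\tag{$\star$}\label{star}
\begin{gathered}
\partial_t\omega=-\Ric(\omega),\qquad \omega(0)=\e\eta+\ddb\varphi_0\ \text{ for some }\varphi_0,\\
A^{-1}\omega_\e\leq\omega\leq A\omega_\e,\qquad R(\omega)\geq-A .
\end{gathered}
\end{equation}
We always assume $\e\leq\e_0$, where $\e_0>0$ is small in terms of $A,m,\omega_Y,\eta$. Constants may depend on these data, but never on $\e$ or on the solution.

An underline denotes the fiber average of a function with respect to $\omega_Y^n$. Define
\[
u=\log\frac{\omega^N}{\omega_\e^N},\qquad \varphi(t)=\varphi_0+\int_0^tu(s)\,ds,\qquad w=\varphi-\ul\varphi,\qquad \beta=\ddb\ul\varphi .
\]
Since $\Ric(\omega)=-\ddb u$, we have $\omega=\e\eta+\ddb\varphi$ for all $t$. In other words,
\begin{equation}\label{split}
\omega=\hat\omega+\ddb w,\qquad\text{where }\ \hat\omega=\beta+\e\eta .
\end{equation}
Restricting to a fiber and taking the trace gives
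\begin{equation}\label{fiber}
\Delta_Yw=\tr_{\omega_Y}(\omega|_{\{z\}\times Y})-n\e,\qquad \ul w=0 .
\end{equation}

The letter $Q$ stands for any cylinder $\overline{B_r}\times Y\times[\delta,1]$ with $r,\delta\in(0,1)$. The norm of $C^k(Q)$ involves both space and time derivatives and is taken with the \emph{fixed} metric $\omega_{\C^m}+\omega_Y$. A function or tensor has \emph{polynomial growth} if for all $Q$ and $k$ there are constants $C,q$ such that its $C^k(Q)$ norm is at most $C\e^{-q}$. It is $O(\e^\infty)$ if for all $Q$, $k$ and $p$ this norm is at most $C_{Q,k,p}\,\e^p$. Our goal is the following estimate.

\begin{thm}\label{thm:decay}
If \eqref{star} holds, then $w=O(\e^\infty)$.
\end{thm}

We prepare for the proof with two simple lemmas.

\begin{lma}\label{lma:average}
We have $(2A)^{-1}\omega_{\C^m}\leq\beta\leq2A\omega_{\C^m}$ and $(3A)^{-1}\omega_\e\leq\hat\omega\leq3A\omega_\e$.
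\end{lma}

\begin{proof}
On each slice $B_1\times\{y\}$, the form $\omega$ lies between $A^{-1}\omega_{\C^m}$ and $A\omega_{\C^m}$ and has coefficients $\varphi_{a\bar b}+O(\e)$. Averaging over $y$ gives the first claim. The second follows, because $\hat\omega$ differs from $\beta+\e\omega_Y$ by a form of $\omega_\e$-norm at most $C\sqrt\e$, by Lemma \ref{lma:eta}(ii).
\end{proof}

\begin{lma}\label{lma:crude}
The metric $\omega$, its inverse, and $w$ have polynomial growth.
\end{lma}

\begin{proof}
Let $(z_0,y_0,t_0)\in Q$. Use a chart around $y_0$ from a fixed finite atlas of $Y$, and put $z'=(z-z_0)/\sqrt\e$ and $t'=(t-t_0)/\e$. In the coordinates $(z',y,t')$, the metric $\e^{-1}\omega$ is uniformly equivalent to the Euclidean metric on a backward parabolic cylinder about this point, whose radius depends only on $Q$ and the atlas. If $\sigma$ is a potential of $\eta$ there, then $\psi=\sigma+\e^{-1}\varphi$ is a potential of $\e^{-1}\omega$, and in these coordinates
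\[
\partial_{t'}\psi=u=\log\det(\psi_{j\bar k})-\log\det\big((g_Y)_{\mu\bar\nu}\big).
\]
Theorem \ref{thm:EK} bounds all derivatives of $\e^{-1}\omega$ at the given point. Returning to $(z,y,t)$ costs only powers of $\e^{-1}$. So $\omega$ has polynomial growth, and since $\omega\geq A^{-1}\omega_\e$, so does its inverse. Derivatives in $z$ and $t$ commute with $\Delta_Y$ and preserve the condition $\ul w=0$. The claim for $w$ thus follows from \eqref{fiber} and elliptic estimates on the fixed manifold $Y$.
\end{proof}

The main step is the following energy estimate.

\begin{prop}\label{prop:energy}
For every $Q$ and every integer $p\geq2$, we have $\|w\|^2_{L^2(Q)}\leq C_{Q,p}\,\e^p$, where the measure on $Q$ is $d\mu\,dt$.
\end{prop}

\begin{proof}
By \eqref{star} we have $|u|\leq N\log A$ and $\dot u=-R\leq A$. The same bounds hold for $\ul u$. Since $\dot w=u-\ul u$, the weight
\[
h=\int_0^1e^{su+(1-s)\ul u}\,ds
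\]
satisfies
\begin{equation}\label{weight}
A^{-N}\leq h\leq A^N,\qquad \dot h\leq Ah,\qquad e^u-e^{\ul u}=h\dot w .
\end{equation}
Consider the closed positive form $T=\e^{-n}\sum_{j=0}^{N-1}\omega^j\wedge\hat\omega^{N-1-j}$. By \eqref{star} and Lemma \ref{lma:average}, every real function $v$ satisfies
\begin{equation}\label{T}
C^{-1}|\partial v|^2_{\omega_\e}\,d\mu\leq\ii\partial v\wedge\bar\partial v\wedge T\leq C|\partial v|^2_{\omega_\e}\,d\mu .
\end{equation}
By \eqref{split}, Lemma \ref{lma:eta}(iii) and \eqref{weight},
\begin{equation}\label{key}
\ddb w\wedge T=\e^{-n}(\omega^N-\hat\omega^N)=h\dot w\,d\mu+\big(e^{\ul u}-\det(\beta_{a\bar b})\big)\,d\mu .
\end{equation}
The coefficient in the last term is constant on each fiber.

Let $Q=\overline{B_r}\times Y\times[\delta,1]$, and choose $\zeta\in C_c^\infty(B_1)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_r$. Multiply \eqref{key} by $\zeta^{2p}w$ and integrate over $B_1\times Y$. The last term contributes nothing, because $\ul w=0$. Stokes' theorem and the Cauchy-Schwarz inequality give
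\begin{align*}
\int\zeta^{2p}hw\dot w\,d\mu
&=-\int\zeta^{2p}\ii\partial w\wedge\bar\partial w\wedge T
-2p\int\zeta^{2p-1}w\,\ii\partial\zeta\wedge\bar\partial w\wedge T\\
&\leq-\frac12\int\zeta^{2p}\ii\partial w\wedge\bar\partial w\wedge T
+2p^2\int\zeta^{2p-2}w^2\,\ii\partial\zeta\wedge\bar\partial\zeta\wedge T .
\end{align*}
Now $|\partial w|^2_{\omega_\e}\geq\e^{-1}|\partial_Yw|^2_{\omega_Y}$, whereas $|\partial\zeta|_{\omega_\e}$ does not depend on $\e$. From \eqref{T} and the Poincar\'e inequality on $(Y,\omega_Y)$ we obtain
\begin{equation}\label{poincare}
\int\zeta^{2p}hw\dot w\,d\mu\leq\int\Big(-\frac c\e\,\zeta^{2p}+C_1\zeta^{2p-2}\Big)w^2\,d\mu .
\end{equation}
Here $c>0$ is independent of $Q$ and $p$, while the constants $C_i$ may depend on them. According as $\zeta^2\geq2C_1\e/c$ or not, we see that
\[
C_1\zeta^{2p-2}\leq\frac c{2\e}\,\zeta^{2p}+C_2\e^{p-1}.
\]
Moreover $\int w^2\,d\mu\leq C$ for all $t\in[0,1]$, since $\Delta_Yw$ is bounded by \eqref{fiber}. Hence \eqref{weight} and \eqref{poincare} show that the energy $E(t)=\int\zeta^{2p}hw^2\,d\mu$ satisfies $E(0)\leq C$ and
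\[
E'\leq\Big(A-\frac c{A^N\e}\Big)E+C_3\e^{p-1}\leq-\frac{c'}\e E+C_3\e^{p-1},
\]
where $c'=c/(2A^N)$ and we have taken $\e_0\leq c'/A$. For $\delta\leq t\leq1$ it follows that
\[
E(t)\leq Ce^{-c'\delta/\e}+\frac{C_3}{c'}\,\e^p\leq C_4\e^p .
\]
Since $\zeta^{2p}h\geq A^{-N}$ on $Q$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Fix $Q$ and $k$, and let $l=k+N+1$. The cylinder $Q$ has dimension $2N+1$ and is a finite union of convex coordinate domains. The Sobolev embedding and the standard interpolation inequality \cite[Chapters 4 and 5]{AF} give
\[
\|w\|^2_{C^k(Q)}\leq C\|w\|^2_{W^{l,2}(Q)}\leq C\|w\|_{L^2(Q)}\|w\|_{W^{2l,2}(Q)} .
\]
By Lemma \ref{lma:crude}, the last factor is at most $C\e^{-q}$ for some fixed $q$. By Proposition \ref{prop:energy}, the factor before it is at most $C_p\e^{p/2}$ for every $p$.
\end{proof}

\section{Local estimates of the K\"ahler-Ricci flow}\label{sect:Local}

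We now apply Theorem \ref{thm:decay} to reduce the regularity of the flow to a problem on the base. With the notation of Section \ref{sect:Energy}, the local form of the main theorem is as follows.

\begin{prop}\label{prop:local}
If \eqref{star} holds, then for all $Q$, $k$ and $p$,
\[
\sup_Q|\nabla^k\omega|_{\omega_\e}\leq C_{Q,k},\qquad
\sup_Q|\nabla^k(\omega-\beta-\e\eta)|_{\omega_\e}\leq C_{Q,k,p}\,\e^p .
\]
\end{prop}

We first explain how it implies the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The estimate is local on the base. Translating and dilating the base coordinates leaves $\nabla$ unchanged and changes the norms by bounded factors. We may therefore assume $B_2\Subset B$ and $\Omega=B_{1/2}$. Let $\eta$ be obtained from $\omega_0$ by Lemma \ref{lma:eta}. For $\tau$ large, put $\e=e^{-\tau}$ and
\[
\tilde\omega(t)=(1+t)\,\omega\big(\tau+\log(1+t)\big),\qquad0\leq t\leq1 .
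\]
Then $\partial_t\tilde\omega=-\Ric(\tilde\omega)$. On $B_2\times Y$, equation \eqref{NKRF} reads
\[
\partial_t(e^t\omega)=\ddb\big(e^t\log(\omega^N/d\mu)\big).
\]
So $\omega(\tau)-e^{-\tau}\omega_0$ is $\ddb$-exact there, and hence so is $\tilde\omega(0)-\e\eta$. By Theorem \ref{thm:known}(i) and \eqref{R-lower}, $\tilde\omega$ satisfies \eqref{star} with a constant $A$ independent of $\tau$.

Let $s=\tau+\log2$. Then $\tilde\omega(1)=2\omega(s)$, and the K\"ahler form of $g_P(s)$ is $\omega_{\e/2}$, which lies between $\frac12\omega_\e$ and $\omega_\e$. The complex structure is $\nabla$-parallel, so the first estimate of Proposition \ref{prop:local} at time $1$ gives \eqref{main-est} at all large times $s$. On a bounded time interval, \eqref{main-est} holds by smoothness. The second estimate gives in addition K\"ahler forms $\beta_s$ on the base such that, for all $k,p$ and all large $s$,
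\begin{equation}\label{expansion}
\sup_{B_{1/2}\times Y}\big|\nabla^k\big(\omega(s)-\beta_s-e^{-s}\eta\big)\big|_{g_P(s)}\leq C_{k,p}\,e^{-ps}.
\end{equation}

If all regular fibers are biholomorphic, then $f$ is locally a holomorphic product over $\Sigma\setminus S$ by the Fischer-Grauert theorem \cite{FG}. Since $g_P(t)\leq g_P(0)$ and these metrics have the same connection, \eqref{main-est} bounds $\omega(t)$ in every $C^k_{\rm loc}$ norm of a fixed metric on $f^{-1}(\Sigma\setminus S)$. The Arzel\`a-Ascoli theorem and Theorem \ref{thm:known}(ii) now give locally smooth convergence to $f^*\omega_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
By Theorem \ref{thm:decay}, $\omega-\hat\omega=\ddb w$ is $O(\e^\infty)$. Measuring a tensor with $\omega_\e$ instead of the fixed metric costs only a power of $\e^{-1}$, so the second estimate follows.

Since the inverse of $\omega$ has polynomial growth, we also get $\hat\omega^N/\omega^N=1+O(\e^\infty)$. This quotient is bounded away from zero by Lemma \ref{lma:average}, so its logarithm is $O(\e^\infty)$. By Lemma \ref{lma:eta}(iii),
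\[
\dot\varphi=u=\log\det(\ul\varphi_{a\bar b})-\log\frac{\hat\omega^N}{\omega^N}.
\]
Averaging over the fibers, we obtain an equation on the base,
\[
\partial_t\ul\varphi=\log\det(\ul\varphi_{a\bar b})+F,\qquad F=O(\e^\infty),
\]
in which $(2A)^{-1}I\leq(\ul\varphi_{a\bar b})\leq2AI$ by Lemma \ref{lma:average}. Theorem \ref{thm:EK} bounds all Euclidean derivatives of $\beta=\ddb\ul\varphi$ on $Q$, uniformly in $\e$. As $\beta$ is a form on the base, this means $|\nabla^k\beta|_{\omega_\e}\leq C_{Q,k}$. Lemma \ref{lma:eta}(ii) gives $|\nabla^k(\e\eta)|_{\omega_\e}\leq C_k$. All three terms of $\omega=\beta+\e\eta+\ddb w$ are now controlled, which proves the first estimate.
\end{proof}

\begin{rem}\label{rem:gY}
Estimate \eqref{main-est} clearly persists if $g_Y$ is replaced by a metric $g_Y'$ with the same Levi-Civita connection. It fails for every other $g_Y'$, as was noted in the elliptic case in \cite{HT20}. Indeed, the estimate for $g'_Y$ with $k=1$ implies $|\nabla^{g_Y'}(e^tg(t)|_Y)|_{g_Y'}\leq Ce^{-t/2}$ on a fiber. By \eqref{expansion}, $e^tg(t)|_Y\to g_Y$ smoothly, so $\nabla^{g_Y'}g_Y=0$.
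\end{rem}

We close with the Liouville theorem, which follows by scaling.

\begin{proof}[Proof of Corollary \ref{cor:Liouville}]
A complete ancient Ricci flow has nonnegative scalar curvature \cite[Corollary 2.5]{Chen}. Fix $z_0\in\C^m$ and $t_0\leq0$, and let $\Phi(z,y)=(z_0+\e^{-1/2}z,y)$. For all small $\e$, the flow $\e\,\Phi^*\omega(t_0+(t-1)/\e)$ satisfies \eqref{star} with $\eta=\omega_Y$. Proposition \ref{prop:local} with $k=1$ gives $|\nabla\omega(t_0)|_{\omega_P}\leq C\sqrt\e$ on $\{z_0\}\times Y$. Letting $\e\to0$, we find that $\ddb\varphi(t)$ is parallel for each $t$. Then $\Delta_Y\varphi(t)$ is constant, hence zero, so $\varphi(t)$ is a function on $\C^m$. Thus $\omega(t)=\beta(t)+\omega_Y$, where $\beta(t)$ has constant coefficients. This metric is Ricci-flat, so it does not depend on $t$.
\end{proof}

\end{document}
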